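\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3.4cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Bell}{Bell}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{Socles and Gorenstein quotients of tautological rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g\geq 2$. We prove that the tautological rings of $\M_{g,n}^{rt}$ and of the fibered power $\C_g^n$ of the universal curve have the same socle. Petersen's theorem that Poincar\'e duality for one ring is equivalent to Poincar\'e duality for the other is the case of a one-dimensional socle. We then show that for large $g$ and all $n\geq(1+\varepsilon)g$ this socle has dimension at least $g^{cg}$, where $c=c(\varepsilon)>0$, and that the Gorenstein quotient accounts for at most a fraction $g^{-cg}$ of the tautological ring of $\C_g^n$. The threshold $n=g$ in the last statement is sharp.
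\end{abstract}

\maketitle

\section{Introduction}

Fix $g\geq2$ and $n\geq1$, and write $\C_g^n$ for the $n$th fibered power of the universal curve over $\M_g$. Its \emph{tautological ring} $R^\bullet(\C_g^n)$ is generated inside the rational Chow ring by the diagonals $D_{ij}$, the relative canonical classes $K_i$ and the $\kappa$-classes. It is one-dimensional in degree $g-2+n$ and zero in higher degrees \citep{Loo,Fab97}. The \emph{Gorenstein conjecture}, which goes back to \citet{Fab99}, predicted that multiplication into this degree is a perfect pairing. \citet{Pet} showed that this prediction is equivalent to the corresponding one for the space $\M_{g,n}^{rt}$ of curves with rational tails, and that it is inherited by smaller values of $n$.

The conjecture is known in genus two \citep{Tav}, in genus three \citep{PTY}, and for $n=1$ and $g\leq19$ \citep{Yin}; on genus four see Remark \ref{genusfour}. Its analogues for stable curves and curves of compact type fail for all but finitely many pairs $(g,n)$ with $g\geq2$ \citep{Can,CLS}. Recently \citet{Pix} found by computer a nonzero class on $\M_{25}$ in the kernel of the pairing, which disproves the conjecture in genus $25$. He reports similar calculations in a few more cases, such as $(g,n)=(20,1)$ and $(17,2)$.

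The subject of this note is by how much Poincar\'e duality fails. There are two natural measures. The \emph{socle} of a graded algebra is the annihilator of its elements of positive degree. The \emph{Gorenstein quotient} $G^\bullet(\C_g^n)$ is the quotient of $R^\bullet(\C_g^n)$ by the kernel of the pairing. Put
$$ t(g,n)=\dim\soc R^\bullet(\M_{g,n}^{rt}),\qquad \rho(g,n)=\frac{\dim R^\bullet(\C_g^n)}{\dim G^\bullet(\C_g^n)}. $$
The conjecture says that $t(g,n)=1$, or equivalently that $\rho(g,n)=1$.

We first strengthen Petersen's theorem: the socles of $R^\bullet(\M_{g,n}^{rt})$ and $R^\bullet(\C_g^n)$ are always isomorphic, and $t(g,n)$ is nondecreasing in $n$ (Theorem \ref{soclethm}). Our main result, Theorem \ref{main}, is that as $g\to\infty$,
$$ t(g,n),\ \rho(g,n)\ \geq\ g^{\,\min\left\{\frac{n-g}{22},\,\frac g8\right\}-o(g)}\qquad\text{uniformly in } n, $$
whereas
$$ \rho(g,n)\ \leq\ e^{O(g)}\,g^{\max\{n-g,\,0\}}\qquad\text{for } n=O(g). $$
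So once $n\geq(1+\varepsilon)g$, the kernel of the pairing fills out all of $R^\bullet(\C_g^n)$ except for a fraction $g^{-cg}$, and no such estimate holds for $n\leq(1+o(1))g$. We do not determine the best constants in the exponent, nor whether $\rho(g,n)\to\infty$ at a slower rate when $n\leq g$.

The classes responsible are polydiagonals, and we detect them on surface bundles over tori. This is a familiar method in the cohomology of the Torelli group, see \citet{Sak} and \citet{CF}. The point is to find tori of dimension well above $g$. We construct about $5g/4$ commuting elements of the Torelli group whose Johnson images are linearly independent and sparse in a suitable basis. When $n=O(g)$ this makes the Hilbert function of $R^\bullet(\C_g^n)$ very asymmetric. For larger $n$ we combine it with the twisted tautological groups of \citet{PTY} and an estimate for multiplicities in tensor powers.

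We work over $\mathbf C$, and all Chow and cohomology groups have rational coefficients.

\section{Socles and wonderful compactifications}

Let $\varphi\colon Y_{\mathcal G}\to Y$ be the wonderful compactification of a smooth variety $Y$ along a building set $\mathcal G$ \citep{Li}, with boundary divisors $E_X$ for $X\in\mathcal G$. We need only the following description, taken from \citet[Section 2]{Pet}. A \emph{burrow} is a nonempty intersection of elements of the building set, the ambient variety included. The map $\varphi$ is a composition of blow-ups $Y^{(i)}\to Y^{(i-1)}$ of varieties equipped with building sets. Each burrow of $Y^{(i)}$ is either a projective bundle over a burrow of $Y^{(i-1)}$, or the blow-up of such a burrow along a smaller one (possibly the trivial blow-up). The exceptional divisor of $Y^{(i)}$ restricts, up to sign, to the hyperplane class or the exceptional divisor, respectively.

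\begin{prop}\label{socleprop}
Suppose that the pushforward $A^\bullet(Z)\to A^\bullet(Y)$ is injective for every burrow $Z$. Let $R\subseteq A^\bullet(Y)$ and $R'\subseteq A^\bullet(Y_{\mathcal G})$ be graded subalgebras such that $\varphi^\ast R\subseteq R'$, $\varphi_\ast R'\subseteq R$, and $R'$ contains all $E_X$. Then $\varphi^\ast$ and $\varphi_\ast$ are inverse isomorphisms between $\soc R$ and $\soc R'$.
\end{prop}

\begin{proof}
We claim that every nonzero class $\beta$ on a burrow $Z'$ of $Y^{(i)}$ can be multiplied by a polynomial in the first $i$ exceptional divisors so as to have nonzero pushforward to $Y$. For $i=0$ this is the hypothesis. For $i>0$ let $E$ be the last exceptional divisor.

If $Z'$ is a projective bundle over $Z$, then some $\beta E^j$ has nonzero pushforward to $Z$, and we apply induction to this class. If $Z'$ is the blow-up of $Z$ along $\iota\colon W\hookrightarrow Z$, of codimension $c$, write
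$$ \beta=\alpha_0+\alpha_1E+\dots+\alpha_jE^j,\qquad j<c,\quad \alpha_j\neq0, $$
with $\alpha_0\in A^\bullet(Z)$ and the other coefficients in $A^\bullet(W)$. For $j=0$ apply induction to $\alpha_0$. For $j>0$ the pushforward of $\beta E^{c-j}$ to $Z$ is $\pm\iota_\ast\alpha_j$, and we apply induction to $\alpha_j$ on the burrow $W$. This proves the claim.

Hence for each nonzero $\beta\in R'$ there is $\gamma\in R'$ with $\varphi_\ast(\beta\gamma)\neq0$. It follows that $\varphi_\ast$ is injective on $\soc R'$, and by the projection formula it maps $\soc R'$ to $\soc R$. If $\alpha\in\soc R$ and $\beta\in R'$ has positive degree, then $\varphi_\ast(\varphi^\ast\alpha\cdot\beta\gamma)=\alpha\,\varphi_\ast(\beta\gamma)=0$ for all $\gamma\in R'$, so $\varphi^\ast\alpha\cdot\beta=0$. Thus $\varphi^\ast$ maps $\soc R$ to $\soc R'$. Finally, $\varphi_\ast\varphi^\ast$ is the identity.
\end{proof}

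\begin{thm}\label{soclethm}
Pullback is an isomorphism $\soc R^\bullet(\C_g^n)\cong\soc R^\bullet(\M_{g,n}^{rt})$, and $t(g,n)\leq t(g,n+1)$.
\end{thm}

\begin{proof}
The space $\M_{g,n}^{rt}$ is the wonderful compactification of $\C_g^n$ along the diagonals, and pullback and pushforward preserve tautological classes. Each burrow is a retract of $\C_g^n$ under a proper forgetful map, so Proposition \ref{socleprop} applies. Pushforward along a diagonal section $\C_g^n\to\C_g^{n+1}$ is injective, and it preserves socles by the projection formula.
\end{proof}

A finite-dimensional connected graded algebra has Poincar\'e duality exactly when its socle is a line, so this contains the theorem of \citet{Pet}.

\section{Polydiagonals}

\subsection{Elementary estimates}

For $I\subseteq\{1,\dots,n\}$ let $D_I$ be the class of the locus where the points indexed by $I$ coincide, and let $K_I=K_{\min I}$. A set partition $\pi$ with $|\pi|$ blocks defines the \emph{polydiagonal} $D_\pi=\prod_{I\in\pi}D_I$, of degree $n-|\pi|$. The relations $D_{ij}D_{jk}=D_{ij}D_{ik}$, $D_{ij}K_i=D_{ij}K_j$ and $D_{ij}^2=-D_{ij}K_i$ show that $R^\bullet(\C_g^n)$ is spanned by the monomials
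\begin{equation}\label{monomial}
\kappa_{a_1}\cdots\kappa_{a_l}\prod_{I\in\pi}D_IK_I^{j_I}\qquad(a_i\geq1,\ j_I\geq0).
\end{equation}
For a given $\pi$, at most $2^{n+2d}$ of these have degree $d$. There are at most $\binom ni n^i$ partitions with $n-|\pi|=i$. Writing $\Bell(n)$ for the number of all set partitions, we get
\begin{equation}\label{upper}
\dim R^d(\C_g^n)\leq e^{O(g)}g^d,\qquad \dim R^\bullet(\C_g^n)\leq e^{O(g)}\Bell(n)\qquad\text{for } n=O(g).
\end{equation}
We will often use that $q!\geq e^{-y}y^q$ for every $y>0$.

\begin{lem}\label{pairs}
If $q=O(g)$, then $\dim R^{d+q}(\C_g^{n+2q})\geq e^{-O(g)}g^q\dim R^d(\C_g^n)$.
\end{lem}

\begin{proof}
By iterating a bounded number of times we may assume $q\leq g$. For $\sigma\in S_q$ put $\Gamma_\sigma=\prod_{i=1}^qD_{n+i,\,n+q+\sigma(i)}$. The pushforward of $\Gamma_\sigma\Gamma_\tau$ to $\C_g^n$ is $(2-2g)^c$, where $c$ is the number of cycles of $\sigma^{-1}\tau$. These numbers form the matrix of $\prod_{i=1}^q(2-2g+J_i)$ in the regular representation, where the $J_i$ are the Jucys--Murphy elements. Their eigenvalues are at most $q-1<2g-2$, so the matrix is invertible. Hence $(\alpha_\sigma)\mapsto\sum\alpha_\sigma\Gamma_\sigma$ embeds $q!$ copies of $R^d(\C_g^n)$ in $R^{d+q}(\C_g^{n+2q})$.
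\end{proof}

The next proposition is responsible for the sharpness of our threshold.

\begin{prop}\label{bell}
If $1\leq m\leq\min\{n,g-2\}$, then $\dim G^m(\C_g^n)\geq\Bell(m)$.
\end{prop}

\begin{proof}
For a partition $\pi$ of $\{1,\dots,m\}$ let $F_\pi=(-1)^{m-|\pi|}\prod_{I\in\pi}D_IK_I$, a class of degree $m$. The relations above give $F_\pi F_{\pi'}=K_1\cdots K_m\,F_{\pi\vee\pi'}$, where $\pi\vee\pi'$ is the finest common coarsening. Identify $R^{g-2+n}(\C_g^n)$ with $\Q$ by pushing forward to $\M_g$ and integrating against $\lambda_g\lambda_{g-1}$. Then $F_\pi$ pairs with $F_{\pi'}K_1^{g-2-m}K_{m+1}\cdots K_n$ to give $u(\pi\vee\pi')$, where
$$ u(\pi)=K_1^{g-2-m}\cdot K_1\cdots K_n\cdot F_\pi\in\Q. $$

The number $(-1)^{m-|\pi|}u(\pi)$ is the integral of $\lambda_g\lambda_{g-1}$ times a monomial in the $K_i$ over a fibered power of the universal curve over $\MM_g$. It is nonnegative, since the Hodge bundle and the relative dualizing sheaf are nef \citep{Kol,DPS}. For the partition with one block it is a positive multiple of $\int\kappa_{g-2}\lambda_g\lambda_{g-1}$, which is nonzero \citep{Fab97}.

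By the formula of \citet{Lin},
$$ \det\big(u(\pi\vee\pi')\big)=\prod_\pi\ \sum_{\pi'\geq\pi}\mu(\pi,\pi')\,u(\pi'), $$
where $\mu$ is the M\"obius function of the partition lattice. Now $\mu(\pi,\pi')$ is nonzero of sign $(-1)^{|\pi|-|\pi'|}$. So in each sum the nonzero terms have a common sign, and there is at least one. The determinant is therefore nonzero.
\end{proof}

\subsection{Surface bundles over tori}

By a \emph{bordered bundle} we mean an oriented surface bundle $p\colon S\to T$ over a real torus, whose fiber has one boundary circle, and which is trivialized near the boundary. For classes $v_i\in H^1(S,\partial S)$ write
$$ \langle v_1,\dots,v_m\rangle=p_\ast(v_1\cdots v_m)\in H^{m-2}(T). $$
We use the same notation for bundles of closed surfaces. Let $\theta_1,\theta_2,\dots$ be the standard basis of $H^1(T)$. Our first bundle is the nested construction of \citet{CF}.

\begin{lem}\label{tower}
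For each $h\geq1$ there is a bordered bundle of genus $h$ over a torus of dimension $h-1$, with classes $v_0,\dots,v_h$ such that $\langle v_0,\dots,v_h\rangle\neq0$.
\end{lem}

\begin{proof}
For $h=1$ take a symplectic basis. Given the bundle for $h$, multiply its base by a circle with coordinate $z$. Remove from $\mathbf R^2/\mathbf Z^2$ small discs centered at $(0,\frac12)$ and at $(z,0)$, and glue the given bundle into the moving hole. Extend $v_0,\dots,v_h$ by zero. Deform the first coordinate of $\mathbf R^2/\mathbf Z^2$ so that it equals $0$ near the fixed hole and $z$ near the moving hole, and extend it by $z$ over the part glued in. This map to the circle defines a class $v_{h+1}$, and $\langle v_0,\dots,v_{h+1}\rangle=\pm\langle v_0,\dFor the second bundle we recall three facts about the Johnson homomorphism. Let $H$ be the first homology of a closed surface, and let $\omega\in\wedge^2H$ be the symplectic element. The Johnson homomorphism maps the Torelli group to $\wedge^3H/(\omega\wedge H)$.
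\begin{itemize}
\item The image of a mapping class is, up to sign, the triple cup product of its mapping torus \citep{Joh80,Joh83}.
\item Suppose that two disjoint curves of class $a\neq0$ cobound a subsurface. The product of opposite Dehn twists along them has image $\pm a\wedge\omega'$, where $\omega'$ is the symplectic element of a maximal symplectic subspace of the homology of the subsurface \citep{Joh80}.
\item In a four-holed sphere with boundary classes $a,a',a''$ and $-a-a'-a''$, the commutator of the twists along two curves of geometric intersection number two lies in the Torelli group and has image $\pm a\wedge a'\wedge a''$ \citep{Chi}.
\end{itemize}

\begin{lem}\label{chain}
Let $r\geq1$ and $k=5r-2$. There is a bordered bundle $S$ of genus $4r$ over a torus of dimension $k$, a set of $4r$ classes in $H^1(S,\partial S)$, and distinct three-element subsets $\Theta_1,\dots,\Theta_k$ of this set, such that for all $v,v',v''$ in the set:
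\begin{enumerate}
\item $\langle v,v'\rangle=0$;
\item $\langle v,v',v''\rangle=\pm\theta_i$ if $\{v,v',v''\}=\Theta_i$, and it vanishes if $\{v,v',v''\}$ is none of the $\Theta_i$;
\item $v$ lies in at most seven of the $\Theta_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Take three four-holed spheres $P_1,P_2,P_3$, indexed cyclically, and join $P_i$ to $P_{i+1}$ by two cylinders. This gives a closed surface $N$ of genus four. Let $a_i$ and $a_i'$ be the classes of the cores of these two cylinders, oriented as boundary curves of $P_i$. The sum $a_0=a_i+a_i'$ does not depend on $i$, and $a_0,a_1,a_2,a_3$ form a basis of a Lagrangian subspace of $H_1(N)$. The commutators supported in the three spheres have Johnson images
$$ \pm\,a_0\wedge a_i\wedge a_{i'}\qquad(1\leq i<i'\leq3). $$

Now form the connected sum of copies $N_1,\dots,N_r$ of $N$. Write $a_{j,i}$ for the class $a_i$ in $N_j$, and complete to a symplectic basis $a_{j,i},b_{j,i}$ of $H_1(N_j)$. We attach the tube from $N_j$ to $N_{j+1}$ in the cylinder with core $a_{j,1}$ at one end, and in the cylinder with core $a_{j+1,2}$ at the other. The two boundary curves of each of these $2r-2$ cylinders cobound a subsurface. The resulting products of opposite twists have Johnson images
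$$ \pm\,a_{j,1}\wedge\omega_{>j}\quad\text{and}\quad\pm a_{j+1,2}\wedge\omega_{>j}\qquad(1\leq j<r), $$
where $\omega_{>j}=\sum_{j'>j}\sum_i a_{j',i}\wedge b_{j',i}$. Together with the $3r$ commutators we have $k$ diffeomorphisms with disjoint supports. Removing a disc outside the supports, we get a bordered bundle $S$ over the $k$-torus. The monodromy is trivial on homology, so $H^1(S,\partial S)$ is dual to the homology $H$ of the fiber.

Let $L$ be the span of all $a_{j,i}$. Define a retraction $q\colon H\to L$ by
$$ q(b_{j,0})=a_{j-1,0}+a_{j+1,0},\qquad q(b_{j,i})=0\quad(i\neq0), $$
where $a_{0,0}=a_{r+1,0}=0$. Then $q(\omega)=0$ and $q(\omega_{>j})=a_{j+1,0}\wedge a_{j,0}$. Our $4r$ classes are the coordinates of $q$ in the basis $a_{j,i}$. The equation $q(\omega)=0$ gives (1). Under $q$ the $k$ Johnson images become, up to sign, the distinct basis monomials
$$ a_{j,0}\wedge a_{j,i}\wedge a_{j,i'},\qquad a_{j,1}\wedge a_{j,0}\wedge a_{j+1,0},\qquad a_{j+1,2}\wedge a_{j,0}\wedge a_{j+1,0}. $$
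This gives (2) and (3).
\end{proof}

\begin{prop}\label{lower}
Fix a positive integer $h$ divisible by $3$. Let $r\geq1$ and $s\geq0$ satisfy $4r+sh\leq g$, and put
$$ k=5r-2,\qquad w=3k+s(h+1),\qquad d=2k+sh. $$
The polydiagonals in $\C_g^w$ with $k$ blocks of size $3$ and $s$ blocks of size $h+1$ span a subspace of $H^{2d}(\C_g^w)$ of dimension at least $e^{-O(g)}g^d$. The implied constant depends only on $h$.
\end{prop}

\begin{proof}
Take a fixed surface of genus $g-4r-sh$ with $s+1$ boundary circles. Glue to it the bundle of Lemma \ref{chain} and $s$ copies of the bundle of Lemma \ref{tower}, over the product $T$ of their bases. We get a bundle $S\to T$ of closed surfaces of genus $g$, with $\dim T=2d-w$. Extend the classes from the two lemmas by zero. Classes from different pieces then have product zero.

Make a list of $w$ classes by writing down the elements of $\Theta_1,\dots,\Theta_k$, followed by $v_0,\dots,v_h$ for each of the $s$ copies. Every reordering $\mathbf v=(\mathbf v_1,\dots,\mathbf v_w)$ of this list defines a functional on $H^{2d}(\C_g^w)$: pull back to the $w$th fibered power of $S$, multiply by $\prod\mathrm{pr}_i^\ast\mathbf v_i$, and integrate. Its value on $D_\pi$ is
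\begin{equation}\label{value}
\pm\int_T\prod_{I\in\pi}\langle\mathbf v_i:i\in I\rangle.
\end{equation}
Consider the matrix of these values, with a row for each $\mathbf v$ and a column for each $\pi$ of the given type. No column is zero, since we can put the $\Theta_i$ and the lists $v_0,\dots,v_h$ in the blocks of $\pi$.

Now fix $\mathbf v$ and suppose that \eqref{value} is nonzero. The classes in any one block must come from the same piece. Since $3\nmid h+1$, each of the $s$ copies accounts for one block of size $h+1$. By Lemma \ref{chain}(2), the blocks of size $3$ must then carry $\Theta_1,\dots,\Theta_k$, each exactly once. So $\pi$ is determined by assigning each of $3k$ positions to one of at most seven sets $\Theta_i$. Hence every row has at most $7^{3k}$ nonzero entries.

A maximal independent set of rows has a nonzero entry in every column. The rank is therefore at least
$$ 7^{-3k}\cdot\frac{w!}{k!\,s!\,6^k\,(h+1)!^s}\geq e^{-O(g)}g^{w-k-s}=e^{-O(g)}g^d. \qedhere$$
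\end{proof}

\section{The size of the Gorenstein quotient}

Proposition \ref{lower} will suffice when $n=O(g)$. For larger $n$ the cohomology of the fiber dominates any count of monomials, and we must separate it off.

\subsection{Twisted coefficients}

For a Young diagram $\lambda$ with at most $g$ rows, let $V_\lambda$ be the corresponding irreducible representation of $\Sp_{2g}$, and let $V$ be the standard one. Let $\sigma_\lambda$ be the corresponding representation of the symmetric group; its dimension $f^\lambda$ is the number of standard tableaux. Put $U=\Q\oplus V\oplus\Q$. Let $m_\lambda(n)$ be the multiplicity of $V_\lambda$ in $U^{\otimes n}$, and write $m(n)=m_\emptyset(n)$.

Let $P^d(w)$ be the quotient of $R^d(\C_g^w)$ by the span of the monomials \eqref{monomial} in which some block $I$ has $(|I|,j_I)$ equal to $(1,0)$, $(1,1)$ or $(2,0)$. This is the part of $R^d(\C_g^w)$ belonging to the traceless tensors in $V^{\otimes w}$. \citet{PTY} define tautological groups $R^d(\M_g,V_\lambda)$ with the following properties.
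\begin{enumerate}
\item[(a)] $R^\bullet(\C_g^n)$ is a direct sum of shifted copies of the $R^\bullet(\M_g,V_\lambda)$, in which the one indexed by $\lambda$ occurs $m_\lambda(n)$ times.
\item[(b)] The pairing into the top degree is correspondingly a direct sum of pairings $R^d(\M_g,V_\lambda)\otimes R^{g-2+|\lambda|-d}(\M_g,V_\lambda)\to\Q$.
\item[(c)] $P^d(w)\cong\bigoplus_{|\lambda|=w}R^d(\M_g,V_\lambda)\otimes\sigma_{\lambda^T}$ as representations of $S_w$.
\end{enumerate}
A monomial \eqref{monomial} of degree $d$ on $\C_g^w$ has $2d-w\geq\sum_I(|I|-2+2j_I)$. If it survives in $P^d(w)$, then each term of the sum is at least $|I|/3$. Thus
\begin{equation}\label{weight}
P^d(w)=0\quad\text{unless}\quad w\leq3(2d-w).
\end{equation}

\begin{prop}\label{shape}
Let $g\geq4$ and $k=5\lfloor g/4\rfloor-2$. There is a diagram $\lambda$ with $3k$ boxes such that
$$ \dim R^{2k}(\M_g,V_\lambda)\geq e^{-O(g)}g^{k/2},\qquad f^\lambda\geq e^{-O(g)}g^{3k/2}, $$
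with absolute implied constants.
\end{prop}

\begin{proof}
Use the proof of Proposition \ref{lower} with $r=\lfloor g/4\rfloor$ and $s=0$. Add to each class $v$ a class pulled back from $T$, chosen so that $p_\ast(Kv)=0$. By Lemma \ref{chain}(1) this does not change the brackets of two or three classes. We now have $p_\ast v=p_\ast(Kv)=p_\ast(vv')=0$, so all our functionals factor through $P^{2k}(3k)$. Hence the polydiagonals with $k$ blocks of size $3$ span a subrepresentation $W\subseteq P^{2k}(3k)$ of dimension at least $e^{-O(g)}g^{2k}$.

Let $c_\lambda$ be the multiplicity of $\sigma_{\lambda^T}$ in $W$. There are $e^{O(g)}$ diagrams, so one of them has
$$ c_\lambda f^\lambda\geq e^{-O(g)}g^{2k}. $$
We bound both factors from above. First, $f^\lambda\leq\sqrt{(3k)!}\leq e^{O(g)}g^{3k/2}$. Second, $W$ is a quotient of the permutation representation on partitions into triples, so $c_\lambda^2$ is at most the number of orbits on pairs of such partitions. These orbits are the isomorphism classes of trivalent bipartite multigraphs on $k+k$ vertices. Such a graph is a union of three perfect matchings, so it is described by two elements of $S_k$ up to simultaneous conjugation. This leaves at most $2^kk!$ possibilities, whence $c_\lambda\leq e^{O(g)}g^{k/2}$.

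Both upper bounds must therefore be attained up to a factor $e^{O(g)}$, and we conclude by (c).
\end{proof}

\begin{rem}\label{genusfour}
For $g=4$ the first paragraph of the proof gives $P^6(9)\neq0$, while $P^5(9)=0$ by \eqref{weight}. By (b) this is incompatible with the assertion in \citet{PTY} that $R^\bullet(\C_4^n)$ is Gorenstein for all $n$. We use only the general formalism (a)--(c) from that paper, which does not depend on its calculations in low genus.
\end{rem}

\subsection{Multiplicities}

Put $x=x(n)=\min\{\sqrt n,g\}$. In this subsection $C$ denotes an absolute constant, whose value may change from line to line.

\begin{lem}\label{growth}
Let $n\geq4$.
\begin{enumerate}
\item If $|\lambda|=w\leq n$, then $m_\lambda(n)\leq\binom nwf^\lambda m(n-w)$.
\item If $n/2\leq i\leq i'\leq2n$, then $g^{-C}(x/C)^{i'-i}\leq m(i')/m(i)\leq g^C(Cx)^{i'-i}$.
\item If $|\lambda|=w\leq\min\{n/2,3g\}$, then $m_\lambda(n)\leq g^Cf^\lambda(Cx)^wm(n)/w!$.
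\item If $|\lambda|=w\leq\min\{n/2,gl\}$ and $\lambda$ does not contain the $l\times l$ square, then $f^\lambda\leq(2l)^w$ and $m_\lambda(n)\leq g^C(Clx)^wm(n)/w!$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The traceless tensors in $V^{\otimes w}$ form the representation $\bigoplus V_\lambda\otimes\sigma_\lambda$. By the first fundamental theorem of invariant theory, the equivariant maps from it to $U^{\otimes n}$ are spanned by those which put the $w$ factors in distinct positions and an invariant tensor in the others. So this space of maps is a quotient of $\binom nwm(n-w)$ copies of the regular representation of $S_w$.

(2) The function $m$ is nondecreasing, and $m(i)=\int\chi^i$, where $\chi$ is the real-valued character of $U$ on the compact symplectic group. So $m(i+2)\leq(2g+2)^2m(i)$ for even $i$. The first fundamental theorem gives $m(i+1)\leq2m(i)+i\,m(i-1)$, whence $m(i+2)\leq(3i+5)m(i)$. These two bounds give the upper estimate, and reduce the lower one to even indices.

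By Cauchy--Schwarz the ratios $m(2q+2)/m(2q)$ are nondecreasing. So the $q$th ratio is at least $m(2l^2)^{1/l^2}$, where $l=\min\{\lfloor\sqrt q\rfloor,g\}$. If $\nu$ is the $l\times l$ square, the hook length formula gives $m(2l^2)\geq(f^\nu)^2\geq(l/2e)^{2l^2}$. Thus the ratio is at least $(l/2e)^2$.

(3) For $n\leq g^2$ combine (1) and (2). For $n>g^2$, integrating characters against an even power of $\chi$ gives $m_\lambda(n)\leq\dim V_\lambda\cdot m(n+1)$. Now $\dim V_\lambda$ is at most the number of semistandard tableaux of shape $\lambda$ with entries at most $2g$. By the hook content formula this is at most $f^\lambda(5g)^w/w!$.

(4) Label a box by its row if it lies in the first $l$ rows, and by its column otherwise. At most $2l$ labels occur, and a tableau is determined by the multiset of pairs (label, entry). Hence $f^\lambda\leq(2l)^w$ and $\dim V_\lambda\leq\binom{4gl+w-1}{w}\leq(5gl)^w/w!$. Now argue as in (3).
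\end{proof}

We also need a lower bound, for diagrams which fit in a square of side $O(\sqrt g)$.

\begin{prop}\label{mult}
For every $A\geq1$ there is $B$ such that the following holds for large $g$ and all $n\geq Bg$. If $\mu$ has at most $A\sqrt g$ rows and at most $A\sqrt g$ columns, then
$$ m_\mu(n)\geq e^{-O(g)}(x/\sqrt g)^{|\mu|}\,m(n). $$
The implied constant depends only on $A$.
\end{prop}

\begin{proof}
Let $l=\lceil(A+1)\sqrt g\rceil$, let $j=Jg$ for an integer $J\geq A^2$, and let $i=n+|\mu|-j$. Given a small absolute constant $\delta>0$, we choose first $J$ and then $B$ so large that for large $g$
$$ l^2/j\leq\delta,\qquad \sqrt j/x\leq\delta,\qquad i\geq\max\{n/2,2j\}. $$
Since all $V_\nu$ are self-dual,
\begin{equation}\label{split}
m(i+j)=\sum_{|\nu|\leq j}m_\nu(i)\,m_\nu(j),
\end{equation}
a sum of at most $2^j$ terms.

Suppose that $\nu$ does not contain the $l\times l$ square, and let $w=|\nu|$. The proof of Lemma \ref{growth}(2) shows that $m(j-w)\leq(C\sqrt j)^{j-w}$. Parts (1) and (4) of the lemma and the inequality $w!\geq e^{-j}j^w$ then give
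$$ m_\nu(i)\,m_\nu(j)\leq g^CC^j\,m(i)\Big(\frac{l^2x}{j}\Big)^w\big(\sqrt j\big)^{j-w}\leq g^C(C\delta x)^j\,m(i). $$
On the other hand $m(i+j)\geq g^{-C}(x/C)^jm(i)$. For small $\delta$, such diagrams therefore contribute at most half of \eqref{split}. So there is a diagram $\nu$ which contains the square and satisfies
$$ m_\nu(i)\,m_\nu(j)\geq2^{-j-1}m(i+j). $$

Again write $w=|\nu|$. The diagram $\nu$ contains $\mu$, and its hook lengths at the boxes of $\mu$ are at least $\sqrt g$. Naruse's formula \citep{MPP} implies that the number $f^{\nu/\mu}$ of standard skew tableaux is at least $|\nu/\mu|!$ divided by the product of the hook lengths of $\nu$ over the boxes of $\nu/\mu$. Comparing with the ordinary hook length formula, we get $f^{\nu/\mu}\geq f^\nu(\sqrt g/j)^{|\mu|}$.

By removing one box at a time, and using invariants in the remaining $j-w$ factors, we see that $V_\mu$ occurs in $V_\nu\otimes U^{\otimes(j-|\mu|)}$ at least $f^{\nu/\mu}m(j-w)$ times. Also $f^\nu m(j-w)\geq2^{-j}m_\nu(j)$ by Lemma \ref{growth}(1). Hence
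$$ m_\mu(n)\geq m_\nu(i)\,f^{\nu/\mu}\,m(j-w)\geq2^{-2j-1}(J\sqrt g)^{-|\mu|}\,m(n+|\mu|), $$
and Lemma \ref{growth}(2) finishes the proof.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $\gamma(g,n)=\min\{(n-g)/22,\ g/8\}$.
\begin{enumerate}
\item For every $\eta>0$ there is $g_0$ such that for all $g\geq g_0$ and all $n\geq1$,
$$ t(g,n)\geq g^{\gamma(g,n)-\eta g}\qquad\text{and}\qquad\rho(g,n)\geq g^{\gamma(g,n)-\eta g}. $$
\item For every $B$ there is $C$ such that $\rho(g,n)\leq C^gg^{\max\{n-g,0\}}$ whenever $n\leq Bg$.
\end{enumerate}
In particular, along any sequence of pairs $(g,n)$ with $g\to\infty$,
$$ \liminf\frac{\log\rho(g,n)}{g\log g}>0\qquad\text{if and only if}\qquad\liminf\frac ng>1. $$
\end{thm}

\begin{proof}
Part (2) follows from \eqref{upper}, Proposition \ref{bell} with $m=\min\{n,g-2\}$, and the inequality $\Bell(n)\leq n^{n-m}\Bell(m)$. For (1) we may assume $\eta<1$.

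\emph{Step 1: both bounds hold for $n\leq Bg$, for any fixed $B$.} Let $N$ be the dimension of the part of $R^\bullet(\C_g^n)$ of degree at most $(g+n)/2$. By \eqref{upper},
$$ N\leq e^{O(g)}g^{(g+n)/2}. $$
A graded quotient of $R^\bullet(\C_g^n)$ with Poincar\'e duality has top degree less than $g+n$, so its dimension is at most $2N$. This applies to $G^\bullet(\C_g^n)$.

By Theorem \ref{soclethm} we can also choose $t(g,n)$ homogeneous functionals $\ell$ on $R^\bullet(\C_g^n)$ which restrict to a basis of the dual of the socle. The quotient by the kernel of each form $\ell(\alpha\beta)$ has Poincar\'e duality. The intersection of these kernels is an ideal which meets the socle trivially, so it is zero. We conclude that
\begin{equation}\label{ratio}
t(g,n),\ \rho(g,n)\ \geq\ \dim R^\bullet(\C_g^n)/2N.
\end{equation}

Fix a multiple $h$ of $3$ with $h>2/\eta$, and put
$$ r=\Big\lfloor\min\Big\{\frac{n-g-g/h}{11},\ \frac g4\Big\}\Big\rfloor,\qquad s=\Big\lfloor\frac{g-4r}{h}\Big\rfloor. $$
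If $r<1$, then $\gamma(g,n)<\eta g$ for large $g$ and there is nothing to prove. Otherwise the numbers $w$ and $d$ of Proposition \ref{lower} satisfy
$$ w\leq g+11r+g/h\leq n,\qquad 2d-w\geq g+r-g/h-h-2. $$
Apply Lemma \ref{pairs} with $q=\lfloor(n-w)/2\rfloor$, and pull back to $\C_g^n$. This gives
$$ \dim R^\bullet(\C_g^n)\geq e^{-O(g)}g^{d+q}\geq e^{-O(g)}g^{(g+n+r-g/h)/2}. $$
So the right side of \eqref{ratio} is at least $e^{-O(g)}g^{\gamma(g,n)-g/h}$, which is enough.

Since $t(g,n)$ is nondecreasing in $n$ and $\gamma(g,n)=g/8$ for $n\geq4g$, the bound for $t(g,n)$ now holds for all $n$.

\emph{Step 2: the bound for $\rho(g,n)$ holds for $n\geq Bg$, if $B$ is large in terms of $\eta$.} In each pairing in (b), one of the two factors has a degree $d$ with $2d-|\lambda|\leq g-2$. By \eqref{weight} this factor vanishes unless $|\lambda|\leq3g$. So by (a), (c), Lemma \ref{growth}(3) and \eqref{upper},
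\begin{equation}\label{Gbound}
\dim G^\bullet(\C_g^n)\leq e^{O(g)}m(n)\sum_{\substack{w\leq3g\\2d\leq g+w}}\dim P^d(w)\,\frac{x^w}{w!}\leq e^{O(g)}g^{g/2}(x/\sqrt g)^{3g}\,m(n).
\end{equation}

Now take $k$ and $\lambda$ from Proposition \ref{shape}, and let $w=3k\leq4g$. Let $\mu$ be the intersection of $\lambda$ with the square of side $b=\lfloor A\sqrt g\rfloor$, and let $u=|\lambda/\mu|$. Each box of $\lambda/\mu$ lies in a row or a column of length greater than $b$, and there are at most $2w/b$ of these. Hence
$$ e^{-O(g)}w^{w/2}\leq f^\lambda\leq\binom wuf^\mu f^{\lambda/\mu}\leq2^ww^{w/2}(2\sqrt w/b)^u\leq2^ww^{w/2}(5/A)^u. $$
The constant on the left is absolute, so we can fix $A$, depending only on $\eta$, such that $u\leq\eta g/2$. Since $w=15g/4-O(1)$, we then have $|\mu|\geq3g$ for large $g$.

For $B$ large, Proposition \ref{mult} and Lemma \ref{growth}(2) give
$$ m_\lambda(n)\geq m_\mu(n-u)\geq e^{-O(g)}g^{-u}(x/\sqrt g)^{3g}\,m(n). $$
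By (a) and Proposition \ref{shape}, $\dim R^\bullet(\C_g^n)\geq e^{-O(g)}g^{k/2}m_\lambda(n)$. Dividing by \eqref{Gbound} we obtain
$$ \rho(g,n)\geq e^{-O(g)}g^{(k-g)/2-u}\geq e^{-O(g)}g^{g/8-\eta g/2}, $$
with implied constants independent of $n$. This completes the proof.
\end{proof}

\begin{rem}
All our classes were detected in cohomology, and the same proof gives Theorem \ref{main} for the images of the tautological rings in cohomology. There the lower bound for $\log\rho(g,n)$ has the correct order of magnitude for all $n\geq(1+\varepsilon)g$. Indeed, only the groups with $2d-|\lambda|\leq6g-6$ survive in cohomology, so that $|\lambda|\leq18g$ by \eqref{weight}. By \eqref{upper} and the inequality $m_\lambda(n)\leq\dim V_\lambda\cdot m(n+1)$, the tautological cohomology of $\C_g^n$ has dimension at most $g^{O(g)}m(n)$. The trivial representation alone contributes at least $m(n)$ to the Gorenstein quotient.
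\end{rem}

\end{document}
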